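\documentclass[aps,prx,reprint,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ch}{\hat C}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The minimum power needed to make mitochondrial thermometers read hot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecular thermometers inside mitochondria read about 10 K above their surroundings, far more than metabolic heating allows. Recent work attributes these readings to nonequilibrium fluctuations, but counts only the heat passing through the probes, for a prescribed noise. Here we include the cost of generating the noise and minimize the total. For $N$ harmonic probes driven by a linear source with any number of hidden variables, we find the minimum exactly. The known estimate, $\kB\Delta T/\tau_a$ per probe for an excess reading $\Delta T$ and noise timescale $\tau_a$, is optimal for up to $4T/\Delta T\approx120$ fast probes. For larger populations the optimal source oscillates, and its cost grows only as $\sqrt N$. For $10^5$ probes the total is 25 times smaller than that estimate of the probe heat alone. We also prove a lower bound for all Markov sources of bounded amplitude, sharp to within 5\% for many fast probes, and extend it to two-state thermometers.
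\end{abstract}

\maketitle

What does it cost to make a thermometer read hot? Fluorescent probes in respiring mitochondria report temperatures some 10 K above that of the surrounding medium~\cite{chretien,terzioglu}. Sustaining a real difference of this size against heat conduction would take roughly $10^8$ times the $0.1$ pW available to a mitochondrion~\cite{baffou,macherel,LM}.

A way out is that probes calibrated at equilibrium need not report the solvent temperature in an active environment~\cite{ritort}. Leighton and Machta~\cite{LM} showed that a harmonic probe driven by Ornstein-Uhlenbeck (OU) noise with correlation time $\tau_a$ reads an excess $\Delta T$ while dissipating only $\kB\Delta T/\tau_a$. Khodabandehlou and Maes~\cite{KM} treated discrete probes and escape-rate readouts, and noted that a smooth force would dissipate much less than OU noise. Both works leave aside the dissipation in the process that produces the fluctuations. It has therefore remained open how much power a hot reading requires, especially when many probes must read hot at once.

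Smooth forces are not free. For a control parameter drifting around a cycle, Machta~\cite{machta} and Bryant and Machta~\cite{BM} found a tradeoff between the cost of precise control and the heat caused by imprecise control, with a subextensive optimum. That analysis concerns a particular kind of controller. Bounds relating spectra to entropy production do hold for general Markov processes~\cite{DGS,dechant}, but for a broad spectrum they remain finite even as the signal becomes perfectly smooth.

Here we minimize the total power over the source of the fluctuations. We solve this problem exactly for linear sources of any dimension. For nonlinear and discrete sources we prove a nearly sharp bound, which shows that the cost of smoothness diverges whatever the shape of the spectrum. These results determine which fluctuations a mitochondrion could afford and which it could not.

\subsection*{Energy Accounting far from Equilibrium}

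We take $N$ copies of the probe of Ref.~\cite{LM},
\begin{equation}\label{eq:probe}
\gamma\dot x_i=-\kappa x_i+\xi_i(t)+f_i(y(t)),
\end{equation}
with relaxation time $\tau_p=\gamma/\kappa$ and independent thermal noises $\xi_i$ at temperature $T$. The forces $f_i$ have zero mean. Every probe must read $\kappa\av{x_i^2}/\kB=T+\Delta T$.

The source $y(t)$ is a stationary, ergodic Markov process in the same bath. It is either an overdamped diffusion, regular enough to allow integration by parts, or a finite-state jump process. Its variables are even under time reversal. As in Refs.~\cite{LM,BM}, its motion does not depend on the probes, so it leaves their response function unchanged. Some condition of this kind is necessary. A probe tethered to a passive fluctuating coordinate has an excess variance at no cost, but its compliance is raised by the same factor, and it is simply miscalibrated.

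Arbitrarily slow noise is arbitrarily cheap, so sources must be compared at a fixed timescale. Let $\mu$ be the power spectrum of a force $f$, normalized to one. We define $\tau_a$ as the time constant of the low-pass filter that transmits half of the variance,
\begin{equation}\label{eq:tau}
\int\frac{d\mu(\omega)}{1+\omega^2\tau_a^2}=\frac12 .
\end{equation}
For OU noise this is the usual correlation time. We require all $f_i$ to have the same $\tau_a$, measure time in units of $\tau_a$, and define
\begin{equation}
s=\tau_a/\tau_p,\qquad n=N\Delta T/T .
\end{equation}

Let $\Ch(r)$ be the Laplace transform of $C(t)=\av{f(t)f(0)}/\av{f^2}$. Then $r\Ch(r)=\int d\mu\,r^2/(r^2+\omega^2)$, and \eqref{eq:tau} says that $\Ch(1)=1/2$. Solving \eqref{eq:probe} in Fourier space gives the reading and the power $P_i=\av{f_i\circ\dot x_i}$ through a probe:
\begin{equation}\label{eq:reading}
\kB\Delta T=\frac{\av{f^2}}{\kappa}s\Ch(s),\qquad
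P_i=\frac{\av{f^2}}{\gamma}\big[1-s\Ch(s)\big].
\end{equation}
Eliminating the amplitude,
\begin{equation}\label{eq:M}
P_i=\frac{\kB\Delta T}{\tau_a}M,\qquad M=\frac1{\Ch(s)}-s .
\end{equation}
The number $M$ measures how rough the force appears to the probe. OU noise has $M=1$.

If the source produces entropy $\kB\sigma$ per time $\tau_a$, the total heat released is $P=\kB T\sigma/\tau_a+\sum_iP_i$. At steady state this equals the power consumed~\cite{seifert}. Replacing every $f_i$ by the force with the smallest $M$ preserves the readings and $\sigma$, and cannot raise $P$. Our problem is thus to minimize
\begin{equation}\label{eq:W}
W\equiv\frac{P\tau_a}{\kB T}=\sigma+nM
\end{equation}
over all sources and a single shared force $f$ with $\Ch(1)=1/2$. Since $M$ does not depend on the amplitude, we set $\av{f^2}=1$.

Slow probes ($s\le1$) are easily dealt with. Because $r\Ch(r)$ increases with $r$, we have $M\ge s$. A sum of two independent OU forces with equal variances and rates $\lambda$ and $1/\lambda$ satisfies \eqref{eq:tau}, has $\sigma=0$, and gives $M\to s$ as $\lambda\to\infty$. The infimum is therefore $P=N\kB\Delta T/\tau_p$.

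From now on we take $s>1$, as for a molecular probe driven by an enzyme. The variable $w=\omega^2/(1+\omega^2)$ has mean $1/2$ under $\mu$, and $M/(s+M)$ is the mean of the convex function $w/[s^2(1-w)+w]$. Jensen's inequality gives
\begin{equation}\label{eq:floor}
M\ge1/s .
\end{equation}
This is the smooth-force estimate of Ref.~\cite{KM}, now as a bound. It lies far below the OU value, and the question is how much $\sigma$ must be paid to approach it.

\subsection*{The Cheapest Gaussian Noise}

Consider first a linear source, $\dot y=-Ay+\sqrt{2D}\,\zeta(t)$ with $f=e\cdot y$. Here $y$ has any finite dimension, $\zeta$ is unit white noise, and $D$ is positive definite. Each probe then has exactly the Boltzmann distribution at $T+\Delta T$, so every observable of $x_i$ reports the same temperature.

We choose coordinates in which $y$ has unit covariance. Then $|e|=1$ and $A=D+Q$ with $Q$ antisymmetric. The local mean velocity is $-Qy$, so that
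\begin{equation}
\sigma=\mathrm{tr}(Q^\top D^{-1}Q),\qquad \Ch(r)=e\cdot(r+A)^{-1}e .
\end{equation}
A two-dimensional example is
\begin{equation}\label{eq:gyrator}
A=\begin{pmatrix}a&-q\\ q&b\end{pmatrix},\qquad f=y_1 ,
\end{equation}
with $0<a\le1$ and $b>0$. The condition $\Ch(1)=1/2$ fixes $q^2=(1-a)(1+b)$, and
\begin{subequations}\label{eq:ab}
\begin{align}
\sigma_{ab}&=(1-a)(1+b)\Big(\frac1a+\frac1b\Big),\\
M_{ab}&=a+\frac{(1-a)(1+b)}{s+b}.
\end{align}
\end{subequations}
Our first main result is that no linear source does better:
\begin{equation}\label{eq:main}
W_\mathrm{lin}=\min_{0<a\le1,\;b>0}\big(\sigma_{ab}+nM_{ab}\big)
\end{equation}
is the minimum of $W$ over linear sources of every dimension, for all $n$ and all $s>1$.

To prove this, we construct for any linear source a pair $(a,b)$ with $\sigma\ge\sigma_{ab}$ and $M\ge M_{ab}$. We use a saddle-point representation of a type familiar for irreversible processes~\cite{GL,dechant}. Let
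\begin{equation}
F_r(u,v)=u\cdot(r+D)u+2u\cdot Qv-v\cdot(r+D)v .
\end{equation}
Define $u_r$ and $v_r$ by $u_r\pm v_r=(r+D\pm Q)^{-1}e/\Ch(r)$. They satisfy $e\cdot u_r=1$ and
\[
(r+D)u_r+Qv_r=e/\Ch(r),\qquad (r+D)v_r+Qu_r=0 .
\]
These are the stationarity conditions for $F_r$ under the constraint $e\cdot u=1$. Since $F_r$ is convex in $u$ and concave in $v$,
\begin{equation}\label{eq:saddle}
F_r(u_r,v)\le 1/\Ch(r)\le F_r(u,v_r)
\end{equation}
for all $v$ and all $u$ with $e\cdot u=1$.

We now take one vector from each of the two timescales. Set $u=u_s$, and let $v$ be a unit vector along $v_1$ (any unit vector if $v_1=0$). Write $|u|^2=1+\eta$, where $\eta\ge0$, and define
\begin{gather*}
a_0=u\cdot Du,\qquad b_0=v\cdot Dv,\qquad q=u\cdot Qv,\\
a=a_0+\eta,\qquad b=b_0(1+\eta).
\end{gather*}
By \eqref{eq:saddle}, $2\le\max_tF_1(u,tv)$ and $s+M\ge\max_tF_s(u,tv)$. Evaluating the maxima gives
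\begin{subequations}
\begin{align}
q^2&\ge(1-a)(1+b_0),\label{eq:q}\\
M&\ge a+(s-1)\eta+\frac{q^2}{s+b_0}.\label{eq:Mq}
\end{align}
\end{subequations}
If $a\ge1$, then $M\ge1$, and the source is no better than \eqref{eq:gyrator} with $a=1$. Suppose then that $a<1$. Because
\[
\frac{1+b}{s+b}-\frac{1+b_0}{s+b_0}=\frac{(s-1)\eta\,b_0}{(s+b)(s+b_0)}\le(s-1)\eta ,
\]
\eqref{eq:q} and \eqref{eq:Mq} imply $M\ge M_{ab}$.

To bound $\sigma$, let $u'=u-(u\cdot Dv)v/b_0$, which is nonzero because $q\ne0$. It obeys $u'\cdot Dv=0$, $u'\cdot Du'\le a_0$, and $u'\cdot Qv=q$. The vectors $D^{1/2}u'$ and $D^{1/2}v$ are orthogonal, so $D^{-1}\succeq u'u'^\top/a_0+vv^\top/b_0$. Therefore
\begin{equation}\label{eq:sig}
\sigma\ge\frac{|Qu'|^2}{a_0}+\frac{|Qv|^2}{b_0}\ge q^2\Big(\frac1{a_0}+\frac1b\Big).
\end{equation}
Finally, since $a_0\le a<1$,
\begin{multline*}
(1+b_0)\Big(\frac1{a_0}+\frac1b\Big)-(1+b)\Big(\frac1a+\frac1b\Big)\\
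=\eta\left[\frac{1+b_0(1-a_0)}{a\,a_0}-\frac1{1+\eta}\right]\ge0 .
\end{multline*}
Together with \eqref{eq:q} and \eqref{eq:sig}, this gives $\sigma\ge\sigma_{ab}$ and completes the proof of \eqref{eq:main}.

The optimum changes character as probes are added. From \eqref{eq:ab},
\[
\sigma_{ab}+nM_{ab}-n=(1-a)\left[\frac{(1+b)(a+b)}{ab}-n\frac{s-1}{s+b}\right].
\]
OU noise ($a=1$, $W=n$) is thus optimal if and only if
\begin{equation}
n\le n_c=\min_{b>0}\frac{(1+b)^2(s+b)}{b\,(s-1)} .
\end{equation}
The threshold exceeds 4 and tends to 4 as $s\to\infty$. Below it, the probe heat computed in Ref.~\cite{LM} is also the least possible total cost.

For fast probes ($s\to\infty$) and $n>4$, minimizing over $b$ gives $b=\sqrt a\equiv1/z$, and the cost becomes $n/z^2+(1-z^{-2})(1+z)^2$. Minimizing over $z>1$ yields
\begin{equation}\label{eq:closed}
W_\mathrm{lin}=2z^2+3z-\frac1z,\qquad n=(1+z)(1+z^3).
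\end{equation}
At finite $s$, the minimum exceeds this value by at most $1.2\,n/s$, as is seen by using the same $a$ and $b$ in \eqref{eq:ab}. Hence, for $1\ll n\ll s^2$,
\begin{equation}\label{eq:sqrt}
P_\mathrm{min}\simeq\frac{2\kB}{\tau_a}\sqrt{N\,T\,\Delta T}.
\end{equation}
The optimal source is then a noisy oscillator with angular frequency close to $1/\tau_a$. It spends half of the power on smoothing its own output, an expense shared among all the probes.

\subsection*{Arbitrary Sources}

Enzymes are neither linear nor Gaussian. Our second main result is that any Markov source whose force never exceeds $c$ times its root-mean-square value obeys
\begin{equation}\label{eq:tradeoff}
M\ge\frac{1}{(1+2c\sqrt\sigma)^2}.
\end{equation}
Thus $\sigma$ must diverge at least as $1/(4c^2M)$ as the force becomes smooth. Since $M\le W/n$ and $2\sqrt{\sigma M}\le W/\sqrt n$, \eqref{eq:tradeoff} implies $\sqrt n\le\sqrt W+cW$. Solving for $W$ and recalling \eqref{eq:floor},
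\begin{equation}\label{eq:general}
W\ge\max\left\{\frac{4n}{\big(1+\sqrt{1+4c\sqrt n}\big)^2},\ \frac ns\right\}.
\end{equation}

To prove \eqref{eq:tradeoff}, we use the stationary inner product $\av{gh}$ and its norm $\|\cdot\|$. Split the generator of the source into symmetric and antisymmetric parts, $L=L_++L_-$, so that $L^*=L_+-L_-$ generates the reversed process. The form $\cE(g,h)=-\av{gL_+h}$ is positive semidefinite, and we write $\cE(g)=\cE(g,g)$.

We need one estimate of the kind used in Refs.~\cite{DGS,dechant}: if $|v|\le c$, then
\begin{equation}\label{eq:CS}
|\av{vL_-g}|\le c\sqrt{\sigma\,\cE(g)}.
\end{equation}
For a diffusion with local mean velocity $\nu$, we have $L_-=\nu\cdot\nabla$, $\sigma=\av{\nu\cdot D^{-1}\nu}$ and $\cE(g)=\av{\nabla g\cdot D\nabla g}$, so \eqref{eq:CS} is the Cauchy-Schwarz inequality. For a jump process, let $j$ and $J$ be the difference and the sum of the two stationary fluxes across an edge. Summing over edges, $\av{vL_-g}=\sum j\,\bar v\,\delta g$, where $\bar v$ is the mean of $v$ at the two ends and $\delta g$ is the increment of $g$. Also $\cE(g)=\sum J(\delta g)^2/2$ and $\sigma=\sum j\ln[(J+j)/(J-j)]\ge\sum2j^2/J$. The same inequality again gives \eqref{eq:CS}.

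As before, we build test functions from the two timescales. For the probe timescale, take $g=(s-L)^{-1}f/\Ch(s)$. Then $\av{fg}=1$ and $\av{g(s-L)g}=s+M$, which means that
\begin{equation}\label{eq:g}
\av{f(f-g)}=0,\qquad s\|f-g\|^2+\cE(g)=M .
\end{equation}
For the source timescale, take any function $h$ with $|h|\le c$, and define $u$ and $v$ by
\[
u+v=(1-L)^{-1}h,\qquad u-v=(1-L^*)^{-1}h .
\]
Both right-hand sides are averages of $h$ along trajectories, so $|v|\le c$. The definitions also give $h-u=-L_+u-L_-v$.

Introduce the symmetric bilinear form $[k,h]=\av{k(h-u)}$, for which $[f,f]=1-\Ch(1)=1/2$. Each of the functions $\psi=u\pm v$ satisfies $\cE(\psi)=\av{\psi(h-\psi)}$. Consequently,
\[
[h,h]=\|h-\psi\|^2+\cE(\psi)=\|h\|^2-\|\psi\|^2-\cE(\psi).
\]
It follows that $0\le[h,h]\le\|h\|^2$ and, by convexity, that
\begin{equation}\label{eq:u}
\|h-u\|^2+\cE(u)\le[h,h].
\end{equation}

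Now let $m=[f,h]$. Writing $f=(f-g)+g$ and using the orthogonality in \eqref{eq:g},
\[
m=\av{(f-g)(h-u-mf)}+\cE(g,u)+\av{vL_-g}.
\]
Note that $\|h-u-mf\|^2=\|h-u\|^2-m^2$. We apply the Cauchy-Schwarz inequality to the first two terms jointly, and \eqref{eq:CS} to the third. With \eqref{eq:g}, \eqref{eq:u} and $s>1$, this gives
\begin{equation}\label{eq:master}
m\le\sqrt M\left(\sqrt{[h,h]-m^2}+c\sqrt\sigma\right).
\end{equation}
The choice $h=f$ has $m=[h,h]=1/2$, which proves \eqref{eq:tradeoff}. Under detailed balance $L_-=0$, so no amplitude bound is needed and $M\ge1$. No reversible source can improve on OU noise.

For an unbounded force with kurtosis $K=\av{f^4}$, let $h$ be $f$ clipped at $\pm c$, with $c^2=K/2$. Then $|f-h|\le f^2/(4c)$, so $[f-h,f-h]\le1/8$. The Cauchy-Schwarz inequality gives $m=1/2-[f,f-h]\ge1/4$, and expanding $[f-h,f-h]$ gives $[h,h]\le2m-3/8\le8m^2/3$. Equation~\eqref{eq:master} becomes
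\begin{equation}
M\ge\big(\sqrt{5/3}+\sqrt{8K\sigma}\big)^{-2}.
\end{equation}
A cost of at least order $\sqrt N$ is therefore unavoidable at any fixed kurtosis.

To see how sharp \eqref{eq:general} is, we adapt the rotor of Ref.~\cite{BM}. Let $f$ depend on an angle $\phi$ with generator $L=\Omega\partial_\phi+\partial_\phi D(\phi)\partial_\phi$. The steady state is uniform, and $\sigma=\Omega^2\av{1/D}$. We add an independent reversible switch that is on for a fraction $d$ of the time. When it is off, both the drift and the force vanish. When it is on, the force is multiplied by $d^{-1/2}$. The switch multiplies $\sigma$ by $d$ and $c$ by $d^{-1/2}$, and leaves $C(t)$ unchanged in the limit of slow switching.

For $f=\sqrt2\cos\phi$ and constant $D=a\le1$, we have $C(t)=e^{-at}\cos\Omega t$, with $\Omega^2=1-a^2$ by \eqref{eq:tau}. Then
\[
W=d\,\frac{1-a^2}{a}+n\left(a+\frac{1-a^2}{s+a}\right).
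\]
For $c\ge\sqrt2$, choosing $d=2/c^2$ and either $a=1$ or, when $n>d$, $a=\sqrt{d/n}$ shows that
\begin{equation}\label{eq:upper}
\inf W\le\min\left\{n,\ \frac{\sqrt{8n}}{c}+\frac ns\right\}.
\end{equation}
The ratio of $\min\{n,\sqrt{8n}/c\}$ to the first entry of \eqref{eq:general} peaks at $c\sqrt n=\sqrt8$, where it is below $5.1$. The two bounds thus agree within a factor of $6.1$ for all $n$, $s>1$ and $c\ge\sqrt2$. Their ratio tends to one as $n\to0$, as $n\to\infty$ at fixed $s$, and as $c\to\infty$. In particular, with no limit on the amplitude, the infimum is exactly $P=N\kB\Delta T\,\tau_p/\tau_a^2$.

The square-root regime is reached by taking $s\to\infty$ and then $n\to\infty$. There a different waveform nearly closes the gap. For smooth $f(\phi)$ we have $M\to-\dot C(0)=\av{Df'^2}$. Choosing $D=\Omega\sqrt{d/[n(f'^2+\delta^2)]}$ with $\delta>0$ gives
\[
W\le2\sqrt{nd}\;\Omega\,\big\langle\sqrt{f'^2+\delta^2}\big\rangle .
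\]
As $n\to\infty$, $D$ vanishes and $C(t)$ tends to the autocorrelation of $f(\Omega t)$. Now let $\delta\to0$, and let $f$ approach a square wave of half-period $t_0$ through monotone steps. Then $\Omega\av{|f'|}\to2/t_0$, and we may take $d\to1/c^2$. Condition \eqref{eq:tau} becomes $\tanh(t_0/2)=t_0/4$, so $t_0\approx3.83$. In this limit, for every $c>1$,
\begin{equation}\label{eq:sharp}
1\le\frac{\inf W}{\sqrt n/c}\le\frac4{t_0}<1.05 .
\end{equation}

\subsection*{A Two-State Probe}

Many molecular thermometers report populations of discrete states~\cite{KM}. Consider a probe with energy gap $E-f(t)$, where $f$ is now a zero-mean energy. Its instantaneous equilibrium occupancy $\rho(t)$ satisfies $\ell(\rho)=-(E-f)/\kB T$, with $\ell(\rho)=\ln[\rho/(1-\rho)]$. We take upward and downward rates $\rho/\tau_p$ and $(1-\rho)/\tau_p$, so that the actual occupancy obeys $\dot p=s(\rho-p)$. We assume that $\rho$, and hence $p$, stays in a closed interval $I\subset(0,1/2)$. The quantities $\tau_a$, $M$ and $c$ now refer to the signal $\rho-\av\rho$.

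The reading is defined by $\ell(\av p)=-E/[\kB(T+\Delta T)]$, and $\av p=\av\rho$. With $\epsilon=E/\kB T$, Taylor's theorem gives
\begin{equation}
\frac{\epsilon\,\Delta T}{T+\Delta T}=\ell(\av\rho)-\av{\ell(\rho)}=\tfrac12|\ell''(\rho_1)|\,\mathrm{Var}\,\rho
\end{equation}
for some $\rho_1\in I$. The heat released per time $\tau_a$ is $\kB T\av{\dot p\,\ell(\rho)}$. Since $\av{\dot p\,\ell(p)}=0$ at steady state,
\[
\av{\dot p\,\ell(\rho)}=s\av{(\rho-p)[\ell(\rho)-\ell(p)]}=s\,\ell'(\rho_2)\av{(\rho-p)^2}
\]
for some $\rho_2\in I$. The occupancy is a linear filter of $\rho$, so $\av{(\rho-p)^2}=M\,\mathrm{Var}\,\rho/(s+M)$. Combining these relations,
\begin{equation}
P_i=\frac{\kB\Delta T}{\tau_a}\frac{\Gamma M}{1+M/s},\qquad
\Gamma=\frac{2\epsilon T}{T+\Delta T}\frac{\ell'(\rho_2)}{|\ell''(\rho_1)|}.
\end{equation}

This is \eqref{eq:M} up to a bounded factor. The lower bounds \eqref{eq:floor} and \eqref{eq:tradeoff} on $M$ are at most one, and $M/(1+M/s)$ increases with $M$. Hence \eqref{eq:general} holds with $n$ replaced by $n\Gamma_\mathrm{min}/(1+1/s)$, where the minimum is over $\rho_1,\rho_2\in I$. Likewise, \eqref{eq:upper} holds with $n\Gamma_\mathrm{max}$ whenever the required modulation fits inside $I$. For weak modulation $I$ shrinks to a point, and $\Gamma\to\epsilon/\sinh\epsilon<1$. Two-state probes thus follow the same scaling law as harmonic ones.

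\subsection*{The Mitochondrial Budget}

Table~\ref{tab} evaluates our formulas for harmonic probes with $T=310$ K and $\Delta T=10$ K. We use the illustrative population $N=10^5$ of Ref.~\cite{KM} and take $\tau_p=1$ ns. Then $n\approx3200$, and \eqref{eq:closed} gives $z\approx7.3$ and $W_\mathrm{lin}\approx128$. The optimal Gaussian source, with its own dissipation included, is 25 times cheaper than OU noise.

\begin{table}[t]
\caption{Total power in pW needed to hold $10^5$ nanosecond probes 10 K above the bath, for two values of $\tau_a$. The last column gives the shortest $\tau_a$ allowed by a $0.1$ pW budget.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Source & $1$ ms & $10\ \mu$s & $\tau_a^\mathrm{min}$ ($\mu$s)\\
\hline
OU~\cite{LM} & $1.4\times10^{-2}$ & $1.4$ & $140$\\
Best linear & $5.5\times10^{-4}$ & $5.5\times10^{-2}$ & $5.5$\\
Any, $c\le3$ & $\ge7.5\times10^{-5}$ & $\ge7.5\times10^{-3}$ & $\ge0.75$\\
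Any (infimum) & $1.4\times10^{-8}$ & $1.4\times10^{-4}$ & $0.37$
\end{tabular}
\end{ruledtabular}
\end{table}

The gain grows with the population. At $\tau_a=1$ ms, a budget of $0.1$ pW sustains about $7\times10^5$ hot coordinates with OU noise, and about $4\times10^9$ with the optimal linear source. The bounds also exclude a whole range of mechanisms. For these $10^5$ probes, no source with $\tau_a$ below $0.37\ \mu$s fits within the budget, whatever its spectrum, amplitude or internal structure.

\subsection*{Outlook}

Within the setting in which it was proposed, the fluctuation explanation of hot mitochondria survives a full accounting of its cost. The saving for many probes has two ingredients: they share a force, and its source spends free energy to make that force smooth.

Both ingredients can be tested. Any two harmonic probes sharing a force have a correlation coefficient $\Delta T/(T+\Delta T)\approx3\%$, so their summed coordinate should fluctuate far more than that of independent probes. A measurement of the spectrum of this collective signal would give $M$, and hence the probe heat through \eqref{eq:M} and a bound on $\sigma$ through \eqref{eq:tradeoff}. Equation~\eqref{eq:reading} also refines the expectation of Ref.~\cite{LM} that slower probes read hotter. That holds for OU noise when a probe is slowed by softening it. A probe slowed by added friction, at fixed stiffness, reads colder for every spectrum.

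Our lower bounds assume that the probes do not act back on the source, and attaining them requires the force to be transmitted without loss. Real transmission can be expensive, as a rough estimate shows. Suppose a thermal excursion of the probe couples to shear stress through a volume $v_0$. The mean squared stress must then be at least $(\kB T/v_0)^2\Delta T/T$. For $v_0=10$ nm$^3$, sustaining this stress throughout $0.5\ \mu$m$^3$ of fluid with viscosity $0.05$ Pa\,s would dissipate more than $10^4$ pW. Variables that act on many probes without driving a flow, such as the membrane potential or the matrix pH, are better candidates. Whether they fluctuate strongly enough to produce the observed readings is a question for experiment.

\end{document}
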